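\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A moving triangle and the Novikov equation]
{A Moving Triangle and Ill-Posedness\\ for the Novikov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Himonas, Holliman and Kenig that the Novikov equation is ill-posed in $H^s$, $s<3/2$, on the line and on the circle. A colliding antipeakon-peakon pair is read off from a triangle whose base is fixed and whose apex slides along a parallel line. The collision occurs when the apex reaches infinity, and a flat triangle gives small initial data. The solution is the sum of an antipeakon and a dipole whose $H^s$-norm is of order $q^{5/4-s}$, where $q$ is the distance between the peaks. This yields norm inflation for $5/4<s<3/2$, loss of continuity for $s=5/4$, and non-uniqueness for $s<5/4$. One argument covers both domains.
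\end{abstract}

\maketitle

\section{Introduction and Results}

The subject of this paper is the initial value problem for the Novikov equation (NE)
\begin{equation}\label{NE}
u_t+F(u)=0,\qquad
F(u)\doteq u^2u_x+\p_xD^{-2}\Big[u^3+\frac32uu_x^2\Big]+\frac12D^{-2}\big[u_x^3\big],
\end{equation}
where $D^{-2}=(1-\p_x^2)^{-1}$ and $x$ lies in $\rr$ or in $\tor=\rr/2\pi\zz$. This problem is well-posed in $H^s$ for $s>3/2$ \cite{hh12}. Himonas, Holliman and Kenig \cite{hhk} proved that it is ill-posed for $s<3/2$ by making an antipeakon collide with a peakon. Our aim is a simple and self-contained proof of their result.

The equation was found by Novikov \cite{nov}, and its Lax pair and peakons by Hone and Wang \cite{hw}. We denote the peakon profile by
\[
E(x)=e^{-|x|}\ \text{ on }\rr,\qquad
E(x)=\frac{\cosh(\pi-|x|)}{\cosh\pi},\ \ |x|\le\pi,\ \text{ on }\tor .
\]
A \emph{2-peakon} is a function of the form
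\begin{equation}\label{2peakon}
u(x,t)=p_1(t)E(x-q_1(t))+p_2(t)E(x-q_2(t)).
\end{equation}
Since $H^{7/6}\subset L^\infty\cap W^{1,3}$ and $L^1\subset H^{-1}$, the map $F:H^{7/6}\to L^2$ is continuous. By a \emph{solution} on an interval $I$ we mean a function $u\in C(I;H^{7/6})$ such that
\begin{equation}\label{integral}
u(t)=u(t_0)-\int_{t_0}^tF(u(t'))\,dt'\quad\text{in }L^2,\qquad t_0,t\in I.
\end{equation}
Thus every term of \eqref{NE} is meaningful for our solutions, however small $s$ may be.

The first result describes the collision.

\begin{theorem}\label{thm1}
Let $s<3/2$ and $\ee>0$. On the line and on the circle, NE has a 2-peakon solution $u\in C([0,T);H^s)$ with
\begin{equation}\label{small}
\text{Lifespan}=T<\ee,\qquad \|u(0)\|_{H^s}<\ee,
\end{equation}
and there is an antipeakon $v_T=-\sqrt{c_T}\,E(x-q_T)$, with $c_T>0$ and $q_T>0$, such that
\begin{equation}\label{limits}
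\lim_{t\to T^-}\|u(t)-v_T\|_{H^s}=
\begin{cases}
\infty, & 5/4<s<3/2,\\
\rho\in(0,\infty), & s=5/4,\\
0, & s<5/4.
\end{cases}
\end{equation}
In particular, $\|u(t)\|_{H^s}\to\infty$ if $s>5/4$. If $s<5/4$, then $u$ extends to $C([0,T];H^s)$ with $u(T)=v_T$, and $\|u(t)\|_{H^s}\to C_s\doteq\|v_T\|_{H^s}>0$.
\end{theorem}

This contains Theorem 1 of \cite{hhk}. It also settles the behavior of $u$ at $s=5/4$, which is left undecided there. The next result is Theorem 2 of \cite{hhk}, with each failure made explicit.

\begin{theorem}\label{thm2}
On the line and on the circle, NE is ill-posed in $H^s$ for all $s<3/2$. More precisely, for each $\ee>0$ there is $T\in(0,\ee)$ with the following properties.
\begin{enumerate}
\item[(a)] If $5/4\le s<3/2$, continuity fails. There are solutions $u_n\in C([0,T];H^s)$ such that $u_n(0)$ converges in $H^s$ to a function of norm less than $\ee$, but no subsequence of $u_n(T)$ converges in $H^s$. If $s>5/4$, then moreover $\|u_n(T)\|_{H^s}\to\infty$.
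\item[(b)] If $s<5/4$, uniqueness fails. There are two different solutions in $C([0,T];H^s)$ with the same initial datum, whose norm is less than $\ee$.
\end{enumerate}
\end{theorem}

The idea of the proof is geometric. Put $q=q_2-q_1$. The 2-peakon motion conserves
\[
H_1=p_1^2+p_2^2+2p_1p_2E(q)\qquad\text{and}\qquad H_2=p_1^2p_2^2\big(1-E(q)^2\big).
\]
On the line these are the constants of motion of Hone, Lundmark and Szmigielski \cite[Section 4]{hls}, and on both domains they are implicit in the formulas of \cite{hhk}. Let $p_1<0<p_2$, write $E(q)=\cos\theta$, and draw the triangle with sides $|p_1|$ and $p_2$ enclosing the angle $\theta$. Its base is $\sqrt{H_1}$ and its area is $\frac12\sqrt{H_2}$. So the apex can only slide parallel to the base, and its position is the single unknown. We have not seen this parametrization elsewhere. We verify it directly, without assuming the conservation laws.

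In \cite{hhk} the peakon system is transformed and integrated by three quadratures, and the collision is obtained from a comparison equation. The norm is then estimated in three ranges of $s$, the limit is taken pointwise, in $L^r$ and in $H^s$, and the steps are repeated on the circle. Here the triangle replaces the analysis of the differential equations, and the splitting \eqref{split} gives all three cases of \eqref{limits} at once.

Several ideas are taken from earlier work. Collisions were used to prove ill-posedness by Byers \cite{by} for the Camassa--Holm equation and by Himonas, Holliman and Grayshan \cite{hhg} for the Degasperis--Procesi equation. Our Lemma \ref{dipole} is an asymptotic form of a norm estimate in \cite{hhg,hhk}. The asymmetric profile, the rate $|p_j|\simeq q^{-1/4}$, and the comparison with a traveling antipeakon come from \cite{hhk}. On the line, explicit multipeakon formulas were obtained by inverse spectral methods in \cite{hls}, and the fourth-order contact at a generic collision is known \cite[Example 6.5]{ls}. For related results we refer to \cite{cp} (blow-up near a peakon), \cite{hh22} (the $b$-Novikov equation), and \cite{glmy,ghh} (the index $s=3/2$ on the line).

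Section \ref{sec2} contains the construction and Section \ref{sec3} the norm computation. The parameters are chosen in Section \ref{sec4}, which completes the proof of Theorem \ref{thm1}. The two parts of Theorem \ref{thm2} are proved in Sections \ref{sec5} and \ref{sec6}.

\section{Construction of 2-peakon solutions}\label{sec2}

Let $\kappa=1$ on $\rr$ and $\kappa=\tanh\pi$ on $\tor$. On both domains $E$ is even, it is smooth on $[0,1]$, and
\begin{equation}\label{E}
E(0)=1,\qquad E'(0^+)=-\kappa,\qquad E-E''=2\kappa\delta,\qquad -E'\ge\tfrac13\ \text{ on }(0,1].
\end{equation}
The last inequality holds because $e^{-1}$ and $\sinh(\pi-1)/\cosh\pi$ both exceed $0.36$. We use
\[
\widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx,\qquad \|f\|_{H^s}^2=\int(1+\xi^2)^s|\widehat f(\xi)|^2\,d\xi,
\]
with a sum over $\xi\in\zz$ on the circle. By \eqref{E}, $\widehat E(\xi)=2\kappa/(1+\xi^2)$. Hence, for $s<3/2$, the translate $E(\cdot-q)$ belongs to $H^s$ and depends continuously on $q$.

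The peakon equations are well known \cite{hw,hls,gh}. We include the verification for completeness. Below, $\langle u_x\rangle$ is the mean of the two one-sided derivatives.

\begin{lemma}[Peakon equations]\label{odes}
Let $p_j,q_j$ be $C^1$ functions of $t$, with the points $q_j$ distinct. Then $u=\sum_jp_jE(x-q_j)$ is a solution of NE provided that
\begin{equation}\label{system}
q_j'=u(q_j)^2,\qquad p_j'=-p_j\,u(q_j)\,\langle u_x\rangle(q_j).
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ is continuous in $t$ with values in $H^s$, $s<3/2$, and $C^1$ with values in $L^2$. Let $\delta_j=\delta(x-q_j)$. Then $u-u_{xx}=2\kappa\sum p_j\delta_j$. At $q_j$ the function $u_x$ jumps by $-2\kappa p_j$, so $\frac12u_x^2$ jumps by $-2\kappa p_j\langle u_x\rangle(q_j)$. Therefore
\begin{align*}
\p_x(u^2u_x)&=2uu_x^2+u^3-2\kappa\sum p_j\,u(q_j)^2\,\delta_j,\\
\tfrac12\p_x(uu_x^2)&=\tfrac12u_x^3+u^2u_x-2\kappa\sum p_j\,u(q_j)\langle u_x\rangle(q_j)\,\delta_j .
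\end{align*}
Substituting these identities in turn gives
\[
(1-\p_x^2)\big(u_t+F(u)\big)
=2\kappa\sum\Big[\big(p_j'+p_ju(q_j)\langle u_x\rangle(q_j)\big)\delta_j+p_j\big(u(q_j)^2-q_j'\big)\p_x\delta_j\Big]=0,
\]
and $1-\p_x^2$ is injective on $L^2$.
\end{proof}

\noindent{\bf The triangle.}
Fix $a>0$ and $h>0$. For $y>h$, consider the triangle with vertices $-a$, $0$ and $y+ih$ (Figure \ref{fig}). Define its sides and angles by
\[
y+a+ih=\alpha e^{i\varphi},\qquad y+ih=\beta e^{i\psi},\qquad \theta=\psi-\varphi,
\]
where $\alpha>\beta>y$ and $0<\varphi<\psi<\pi/4$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\draw (-2.6,0)--(5.4,0);
\draw[dashed] (-2.6,2)--(5.4,2);
\draw[very thick] (-2,0)--(0,0)--(3.5,2)--cycle;
\draw[very thick,->] (3.5,2)--(4.5,2);
\draw[<->] (5.1,0)--(5.1,2) node[midway,right] {$h$};
\node[below] at (-2,0) {$-a$};
\node[below] at (0,0) {$0$};
\node[above] at (3.5,2) {$y+ih$};
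\node at (0.4,1.15) {$\alpha$};
\node at (2.0,0.85) {$\beta$};
\draw (-1.2,0) arc (0:20:0.8);
\node at (-0.95,0.17) {$\varphi$};
\draw (0.6,0) arc (0:29.7:0.6);
\node at (0.85,0.2) {$\psi$};
\node at (1.7,1.16) {\small$\theta$};
\end{tikzpicture}
\caption{The momenta are $-\alpha$ and $\beta$, and $E(q)=\cos\theta$.}\label{fig}
\end{figure}

Multiplying $\alpha e^{i\varphi}-\beta e^{i\psi}=a$ by $e^{-i\varphi}$ and by $e^{-i\psi}$, and using $\sin\varphi=h/\alpha$, we get
\begin{equation}\label{trig}
\alpha-\beta\cos\theta=a\cos\varphi,\qquad
\alpha\cos\theta-\beta=a\cos\psi,\qquad
\alpha\beta\sin\theta=ah.
\end{equation}
Differentiation with respect to $y$ gives
\begin{equation}\label{dy}
\alpha_y=\cos\varphi,\qquad \beta_y=\cos\psi,\qquad
h\theta_y=\frac{h^2}{\alpha^2}-\frac{h^2}{\beta^2}=\cos^2\psi-\cos^2\varphi .
\end{equation}
By \eqref{E} we have $E(1)\le2/3<\cos\theta<1$. So there is a unique $q=q(y)\in(0,1)$, smooth in $y$, with
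\[
E(q)=\cos\theta,\qquad\text{and we put}\qquad \mu\doteq-E'(q)\ge\tfrac13 .
\]
Finally, fix $y_0>h$ and let the apex move according to
\begin{equation}\label{apex}
y'=a\mu\alpha\beta,\qquad y(0)=y_0 .
\end{equation}
That is, $y(t)$ is the inverse of the function $t(y)=\int_{y_0}^y(a\mu\alpha\beta)^{-1}dy$. It is defined on an interval $(-\tau,T)$ containing $0$, and it tends to $\infty$ as $t\to T^-$. Since $\mu\alpha\beta\ge y^2/3$,
\begin{equation}\label{T}
T=\int_{y_0}^\infty\frac{dy}{a\mu\alpha\beta}\le\frac{3}{ay_0}.
\end{equation}

\begin{proposition}[The colliding 2-peakon]\label{construct}
Let $q_1(t)=a^2\int_0^t\cos^2\varphi\,dt'$ and $q_2=q_1+q$. Then
\begin{equation}\label{u}
u(x,t)=-\alpha E(x-q_1)+\beta E(x-q_2)
\end{equation}
is a solution of NE on $(-\tau,T)$. As $t\to T^-$, the amplitudes $\alpha,\beta$ tend to $\infty$, and
\begin{equation}\label{asym}
q\to0,\qquad q_1\to q_T\in(0,\infty),\qquad \alpha-\beta\to a,\qquad \beta^4q\to\frac{a^2h^2}{2\kappa}.
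\end{equation}
\end{proposition}

\begin{proof}
By \eqref{trig} and the evenness of $E$,
\[
u(q_1)=-a\cos\varphi,\qquad u(q_2)=-a\cos\psi,\qquad
\langle u_x\rangle(q_1)=\mu\beta,\qquad \langle u_x\rangle(q_2)=\mu\alpha .
\]
Thus the system \eqref{system} reads
\[
q_1'=a^2\cos^2\varphi,\qquad q_2'=a^2\cos^2\psi,\qquad
\alpha'=a\mu\alpha\beta\cos\varphi,\qquad \beta'=a\mu\alpha\beta\cos\psi .
\]
The first equation holds by definition, and the last two follow from \eqref{dy} and \eqref{apex}. For the second, differentiate $E(q)=\cos\theta$ to get $\mu q_y=\theta_y\sin\theta$. Then \eqref{apex}, \eqref{trig} and \eqref{dy} give
\[
q_2'-q_1'=a\mu\alpha\beta\,q_y=a\,(\alpha\beta\sin\theta)\,\theta_y=a^2h\theta_y=a^2(\cos^2\psi-\cos^2\varphi),
\]
as required.

As $t\to T^-$ we have $y\to\infty$. Hence $\alpha/y\to1$, $\beta/y\to1$ and $\theta\to0$, so that $q\to0$ and $\alpha-\beta=a(2y+a)/(\alpha+\beta)\to a$. The limit $q_T$ exists and is positive because $q_1(0)=0$ and $0<q_1'\le a^2$. Lastly, by \eqref{trig} and \eqref{E},
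\[
\frac{a^2h^2}{\alpha^2\beta^2q}=\frac{\sin^2\theta}{q}=\frac{1-E(q)^2}{q}\longrightarrow2\kappa .\qedhere
\]
\end{proof}

\section{Calculating the Norm}\label{sec3}

Only one integral has to be computed.

\begin{lemma}[Norm of a dipole]\label{dipole}
If $1/2<s<3/2$, then $q^{s-3/2}\|E(\cdot-q)-E\|_{H^s}$ has a limit $\gamma_s\in(0,\infty)$ as $q\to0^+$.
\end{lemma}

\begin{proof}
For $\omega>0$ let $\omega_q=\omega$ on the line and $\omega_q=q\lfloor\omega/q\rfloor$ on the circle. The Fourier transform of $E(\cdot-q)-E$ has modulus $4\kappa|\sin(q\xi/2)|/(1+\xi^2)$. Setting $\omega=q\xi$, and on the circle writing the sum as the integral of a step function, we obtain
\[
q^{2s-3}\|E(\cdot-q)-E\|_{H^s}^2=32\kappa^2\int_0^\infty(q^2+\omega_q^2)^{s-2}\sin^2(\omega_q/2)\,d\omega .
\]
Since $0\le\omega_q\le\omega\le\omega_q+q$, we have $q^2+\omega_q^2\ge\omega^2/2$. So the integrand is at most $(\omega^2/2)^{s-2}\min(1,\omega^2)$, which is integrable for $1/2<s<3/2$. By dominated convergence, the integral tends to $\int_0^\infty\omega^{2s-4}\sin^2(\omega/2)\,d\omega\in(0,\infty)$.
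\end{proof}

\begin{proposition}[Limit at the collision]\label{norm}
The solution \eqref{u} satisfies \eqref{limits} for every $s<3/2$, with $v_T=-aE(x-q_T)$.
\end{proposition}

\begin{proof}
We split $u$ into an antipeakon and a dipole:
\begin{equation}\label{split}
u=v+r,\qquad v=-(\alpha-\beta)E(x-q_1),\qquad r=\beta\big[E(x-q_2)-E(x-q_1)\big].
\end{equation}
By \eqref{asym}, $v(t)\to v_T$ in $H^s$ for all $s<3/2$. If $1/2<s<3/2$, then \eqref{asym} and Lemma \ref{dipole} give
\[
q^{s-5/4}\|r(t)\|_{H^s}=\beta q^{1/4}\cdot q^{s-3/2}\|E(\cdot-q)-E\|_{H^s}
\longrightarrow\Big(\frac{a^2h^2}{2\kappa}\Big)^{1/4}\gamma_s\in(0,\infty).
\]
Since $q\to0$, this proves \eqref{limits} for $s>1/2$. For $s\le1/2$ we use $\|\cdot\|_{H^s}\le\|\cdot\|_{H^1}$.
\end{proof}

\noindent{\bf Remark.} At $s=5/4$ the difference $u(t)-v_T$ is bounded and tends to zero in $H^1$, so it tends to zero weakly in $H^{5/4}$. Therefore $\|u(t)\|_{H^{5/4}}^2$ does have a limit, namely $\|v_T\|_{H^{5/4}}^2+\rho^2$.

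\section{Small lifespan and initial data}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $a>0$ with $a\|E\|_{H^s}<\ee$, and then choose $y_0>3/(a\ee)$. By \eqref{T}, we have $T<\ee$ for every $h\in(0,y_0)$.

Now flatten the triangle by letting $h\to0$. At $t=0$ we have $q_1=0$, while $\alpha\to y_0+a$, $\beta\to y_0$ and $\theta\to0$, so that $q\to0$. Translation is continuous in $H^s$, and hence
\[
u(0)=-\alpha E+\beta E(\cdot-q)\longrightarrow-aE\qquad\text{in }H^s .
\]
Thus \eqref{small} holds for small $h$. The limits \eqref{limits} follow from Proposition \ref{norm}, with $c_T=a^2$.
\end{proof}

In the two remaining sections, $u$ denotes the solution just chosen.

\section{Norm inflation and ill-posedness for $5/4\le s<3/2$}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
For $n>1/\tau$, the time translates $u_n(t)=u(t-1/n)$ are solutions in $C([0,T];H^s)$, and $u_n(0)\to u(0)$ in $H^s$. By Proposition \ref{norm}, $u_n(T)\to v_T$ in $H^1$. So $v_T$ is the only possible $H^s$-limit of a subsequence of $u_n(T)$. But by \eqref{limits}, $\|u_n(T)-v_T\|_{H^s}$ tends to $\rho>0$ if $s=5/4$, and to $\infty$ if $s>5/4$.
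\end{proof}

Since $\ee$ is arbitrary, no data-to-solution map that agrees with these solutions can be continuous from a neighborhood of zero in $H^s$ into $C([0,T_0];H^s)$, for any $T_0>0$. If solutions are unique, the agreement is automatic. This gives in particular the alternative stated in \cite{hhk} for $s=5/4$. For $s>5/4$, arbitrarily small data become arbitrarily large in arbitrarily short time, so continuity fails at zero itself.

\section{Non-Uniqueness for $s<5/4$}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Put $u(T)=v_T$. By Proposition \ref{norm}, $u\in C([0,T];H^\sigma)$ for every $\sigma<5/4$, and in particular for $\sigma=s$ and $\sigma=7/6$. Hence \eqref{integral} remains valid at $t=T$, and $u$ is a solution on $[0,T]$.

Equation \eqref{NE} is invariant under $(x,t)\mapsto(-x,T-t)$. Together with Lemma \ref{odes} for a single peak, this shows that
\[
U(x,t)=u(-x,T-t)\qquad\text{and}\qquad V(x,t)=-aE(x+q_T-a^2t)
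\]
are solutions in $C([0,T];H^s)$. They have the same initial datum $-aE(x+q_T)$, whose norm is $a\|E\|_{H^s}<\ee$. For $0<t\le T$, the measure $U-U_{xx}$ has two atoms, whereas $V-V_{xx}$ has one. Therefore $U(t)\ne V(t)$.
\end{proof}

\end{document}
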